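\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\newcommand{\claim}[1]{\smallskip\noindent\textbf{Claim #1.}\ }

\title{Reconstruction of normed manifolds and their boundaries from groups of
$\Gamma$-bicontinuous homeomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
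Rubin and Yomdin recovered the closure of an open subset of a normed space, together with
its local regularity, from a group of homeomorphisms. We give a short self-contained proof
of their theorem, in the following stronger form.

\smallskip\noindent
\textbf{Theorem.} Let $\Gamma$ and $\Delta$ be moduli of continuity, with $\Gamma$
countably generated. Let $X$ and $Y$ be open subsets of normed spaces whose boundaries can
be locally straightened by $\Gamma$-bicontinuous and $\Delta$-bicontinuous charts
respectively. Let $\varphi$ be an isomorphism from the group of locally
$\Gamma$-bicontinuous homeomorphisms of $(\cl X,X)$ onto the group of locally
$\Delta$-bicontinuous homeomorphisms of $(\cl Y,Y)$. Then $\Gamma=\Delta$, and $\varphi$ is
conjugation by a locally $\Gamma$-bicontinuous homeomorphism from $\cl X$ onto $\cl Y$.

\smallskip\noindent
The original theorem required $\Gamma$ to be principal. Our proof also covers manifolds,
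and it includes a proof of the basic faithfulness theorem for normed spaces.
\end{abstract}

\section{Introduction}

\subsection{General description.}

The monograph \cite{RY} shows that many groups of homeomorphisms of subsets of normed
spaces determine both the space and the regularity by which the group was defined. It
culminates in Theorem~8.4, whose proof uses Chapters 2, 3 and 8--12. That is the theorem we
reprove; see Theorem~\ref{main}. We use no result of \cite{RY} and no other reconstruction
theorem.

Our first step proves the faithfulness theorem \cite[Theorem 2.8]{RY}, on which the whole
monograph rests. Of the three theorems in the abstract of \cite{RY}, Theorem~3 is a special
case of Theorem~\ref{main}. Theorems 1 and 2, and also \cite[Theorem 4.1(a)]{RY}, are proved
in Section~\ref{other}, which is not needed for the main theorem.

\medskip\noindent
\textbf{Terminology.} Normed spaces are real and nonzero, and need not be complete. Metric
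spaces are nonempty. $H(X)$ is the homeomorphism group of $X$. The \emph{support} of $g$ is
the open set $\{x\mid g(x)\neq x\}$. We write $g^\tau=\tau g\tau^{-1}$, and say that $\tau$
\emph{induces} $\varphi$ if $\varphi(g)=g^\tau$ for all $g$. The open $\rho$-neighborhood of
a point or set $A$ is $B(A,\rho)$, and $t^+=\max(t,0)$. For sets $A_n$, the notation
$A_n\to x$ means that each neighborhood of $x$ contains all but finitely many $A_n$.

\subsection{The main theorem.}

\begin{defn}
(a) $\MC$ is the set of concave homeomorphisms of $[0,\infty)$. We write
$\alpha\preceq\beta$ if $\alpha\le\beta$ near $0$. A \emph{modulus of continuity} is a set
$\Gamma\subseteq\MC$ which contains $\Id$, is closed under sums and compositions, and is
downward closed in $\MC$ under $\preceq$.

(b) $\Gamma_0\subseteq\Gamma$ \emph{generates} $\Gamma$ if every member of $\Gamma$ is
$\preceq$ some member of $\Gamma_0$. If the iterates of one function generate $\Gamma$,
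then $\Gamma$ is \emph{principal}.

(c) A map $f$ is \emph{$\alpha$-continuous} if $d(f(a),f(b))\le\alpha(d(a,b))$ for all
$a,b$. It is \emph{$\Gamma$-continuous at $x$} if it is $\alpha$-continuous on some
neighborhood of $x$ for some $\alpha\in\Gamma$, and \emph{locally $\Gamma$-continuous} if
this holds at every point. The prefix ``bi'' means that $f^{-1}$ has the property too.
\end{defn}

By concavity, each $\alpha\in\MC$ is subadditive and $\alpha(t)/t$ is nonincreasing.

\begin{defn}\label{bordered}
Let $M$ be a metric space and $X\subseteq M$. We call $(M,X)$ \emph{$\Gamma$-bordered} if
every $x\in M$ has a \emph{chart}. This is a locally $\Gamma$-bicontinuous homeomorphism
$\psi$ from $P\cap B(0,R)$ onto an open subset of $M$, with $\psi(0)=x$. Here $P$ is a subset
of a normed space $E$, and for some closed subspace $L\ne\{0\}$ of $E$ one of the following
holds.
\begin{itemize}
\item[(i)] $P=L=E$, and the range of $\psi$ lies in $X$.
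\item[(ii)] $L\ne E$, the set $P$ is $E$ or a closed half space bounded by $L$, and
$\psi(z)\in X$ iff $z\notin L$.
\end{itemize}
Thus $X$ is open and dense in $M$. Let $H_\Gamma(M,X)$ be the group of locally
$\Gamma$-bicontinuous homeomorphisms $g$ of $M$ with $g(X)=X$.
\end{defn}

\begin{theorem}\label{main}
Let $\Gamma$ be a countably generated modulus of continuity and $\Delta$ any modulus of
continuity. Let $(M,X)$ be $\Gamma$-bordered, let $(N,Y)$ be $\Delta$-bordered, and let
$\varphi:H_\Gamma(M,X)\cong H_\Delta(N,Y)$. Then $\Gamma=\Delta$, and $\varphi$ is induced by
a locally $\Gamma$-bicontinuous homeomorphism $\tau:M\to N$ with $\tau(X)=Y$.
\end{theorem}

\begin{remark}
(a) Let $X$ be an open subset of a normed space or of a normed Lipschitz manifold. If $X$
is locally $\Gamma$-LIN-bordered \cite[Definition 8.1]{RY}, then its boundary charts
restrict to charts of type (ii) for $(\cl X,X)$. The group called
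$H_\Gamma^{\mathrm{CMP.LC}}(X)$ there is $H_\Gamma(\cl X,X)$. So Theorem~\ref{main} contains
both parts of \cite[Theorem 8.4]{RY}. That theorem assumes that $\Gamma$ is principal, and
the countably generated case was left open; see \cite[Question 1.28]{RY} and the comment
following it.

(b) Let $M$ be a compact manifold of dimension at least $2$ with $\Gamma$-bicontinuous
charts, and let $X$ be its interior. By compactness and invariance of domain,
$H_\Gamma(M,X)$ consists of all homeomorphisms which are $\alpha$-bicontinuous for some
$\alpha\in\Gamma$. This gives Corollary~8.5 and Theorem~3 of \cite{RY}. The restriction on
the dimension is part of \cite[Definition 8.1]{RY} and is necessary: the map
$t\mapsto\sin^2(\pi t/2)$ normalizes the bilipschitz group of $[0,1]$.
\end{remark}

\subsection{Plan of the proof.}

We keep the four steps of \cite{RY}. The simplification lies inside the steps.

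\smallskip\noindent
\textbf{Step 1} (Section~\ref{points}). \emph{$\varphi$ is induced on $X$ by a homeomorphism
$\tau:X\to Y$.} Points are represented by sequences of group elements with shrinking
supports. The only geometry needed is that a shear $z\mapsto z+\lambda(z)v$ can be cut off
by a function on $E/\R v$.

\smallskip\noindent
\textbf{Steps 2 and 4} (Sections~\ref{regular} and \ref{final}). \emph{$\Gamma=\Delta$, and
$\tau$ is locally $\Gamma$-bicontinuous up to the boundary.} Given two nearby points, we
fix one and push the other parallel to the boundary. This compares an arbitrary pair with a
pair parallel to the boundary. One estimate then serves at interior and boundary points
alike. It replaces the affine-like actions of \cite[Chapter 3]{RY} and the rotations and
infinite sums of \cite[Chapter 12]{RY}. Those sums were the reason for assuming
principality.

\smallskip\noindent
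\textbf{Step 3} (Section~\ref{boundary}). \emph{$\tau$ extends to $M$.} We approach a
boundary point along a ray. Among three images of a point of the ray, two are joined by a
segment which stays away from the boundary, and one explicit map moves along that segment.
This replaces the constructions and case distinctions of \cite[Chapters 9--11]{RY}.

\subsection{Earlier work.}

Whittaker \cite{W} reconstructed manifolds from their homeomorphism groups. Takens
\cite{Ta} and Filipkiewicz \cite{Fi} treated diffeomorphism groups. Rubin \cite{Ru1,Ru2}
developed the general theory. Belk, Elliott and Matucci \cite{BEM} shortened its locally
compact case, and Ben-Ami \cite{BA} treated completely metrizable spaces with nonmeager
orbits.

The work closest to Step~1 is that of Fonf and Rubin \cite[Section 2]{FR}. The scheme of
that step is theirs: a convergent family of open sets cannot be split by a group element,
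whereas a discrete one can. What we add is the splitting by a single shear.
Lemma~\ref{rubin} is Rubin's, and its proof follows \cite{BEM}.

We know of no proof of Steps 2--4 other than that of \cite{RY}, and we keep several of its
ideas. These are the gliding hump argument (Lemma~3.11 there), the subdivision of segments
(Lemma~3.14 and Theorem~3.40), the use of concavity in Lemma~\ref{cone}
(Proposition~10.5), the detection of compactness by infinite products (Proposition~11.6),
and the device of moving one subsequence while fixing another (Chapter~11). The new
ingredients are Claim~2 in Proposition~\ref{estimate} and the choice of sequences in
Proposition~\ref{limit}.

\section{Three ways of constructing homeomorphisms}

Let $E$ be a normed space and $v\in E$ a unit vector. A \emph{shear with direction $v$} is a
map $g(z)=z+\lambda(z)v$, where $\lambda:E\to\R$ is continuous and
\[
\lambda(z+tv)\ge\lambda(z)-t/2\qquad(z\in E,\ t\ge0).
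\]

\begin{lemma}\label{shear}
A shear $g$ is bijective. If $C+\R v=C$ and $\lambda$ is $\alpha$-continuous on $C$, then
$g^{-1}-\Id$ is $2\alpha$-continuous on $C$.
\end{lemma}

\begin{proof}
We have $g(z+tv)=z+F_z(t)v$, where $F_z(t)=t+\lambda(z+tv)$. The function $F_z$ is
continuous, and its difference quotients are at least $1/2$. So it has exactly one zero
$t_z$, and $z+t_zv$ is the unique preimage of $z$. For $z,z'\in C$ we have
$|F_z-F_{z'}|\le\alpha(\norm{z-z'})$, so $|t_z-t_{z'}|\le2\alpha(\norm{z-z'})$.
\end{proof}

A \emph{push} is a shear in which $\lambda$ is $\frac12$-Lipschitz. Pushes are bilipschitz.
They are increasing on each line parallel to $v$, so a point which is moved has a strictly
monotone orbit. For nonempty $A\subseteq E$, $\rho>0$ and $\norm w\le\rho/2$, the map
\[
T_{A,\rho,w}(z)=z+\bigl(1-d(z,A)/\rho\bigr)^+w
\]
is a push. It translates $A$ by $w$ and is supported in $B(A,\rho)$.

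The second construction is the classical cone map.

\begin{lemma}\label{cone}
Let $a,b\in E$, $\rho>0$, $\alpha\in\MC$ and $\norm{a-b}\le\alpha(\rho)$. There is
$k\in H(E)$ supported in $K=B([a,b],\rho)$ such that $k(a)=b$, and $k-\Id$ and $k^{-1}-\Id$
are $\alpha$-continuous.
\end{lemma}

\begin{proof}
Let $q$ be the Minkowski functional of the convex set $K-a$, and put
\[
k(z)=z+\bigl(1-q(z-a)\bigr)^+(b-a).
\]
For each boundary point $w$ of $K$, this maps $[a,w]$ affinely onto $[b,w]$. So $k$ is
bijective, and $k^{-1}$ is obtained by exchanging $a$ and $b$. Since $B(a,\rho)\subseteq K$,
the function $q$ is $\frac1\rho$-Lipschitz. So at two points at distance $t$, the values of
$k-\Id$ differ by at most $\min(t/\rho,1)\,\alpha(\rho)\le\alpha(t)$. The same holds for
$k^{-1}$.
\end{proof}

The \emph{product} of bijections $g_i$ with pairwise disjoint supports is the bijection
which equals $g_i$ on the support of $g_i$ and is the identity elsewhere.

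\begin{lemma}\label{product}
Let $g$ be the product of $g_i\in H(E)$. If all the maps $g_i^{\pm1}-\Id$ are
$\alpha$-continuous, then $g$ is $(\Id+2\alpha)$-bicontinuous. In particular, a product of
pushes is bilipschitz.
\end{lemma}

\begin{proof}
We have $g^{\pm1}-\Id=\sum_i(g_i^{\pm1}-\Id)$. Given two points, all but at most two terms
vanish at both of them.
\end{proof}

\noindent
\textbf{Convention.} We identify the range of a chart with its domain. After decreasing $R$
we may assume that $P\cap\cl B(0,R/2)$ is closed in $M$. A homeomorphism of $E$ which is
supported in $B(0,R/2)$ and preserves $P$ and $L$ is then regarded as a homeomorphism of
$M$, equal to the identity outside the chart. If it is locally $\Gamma$-bicontinuous, it
belongs to $H_\Gamma(M,X)$.

\section{Recovering the points from the group}\label{points}

\begin{defn}
Let $X$ be a metric space and $G\le H(X)$. The pair $(X,G)$ is \emph{ample} if every point
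has an open neighborhood which is identified with a ball $B(0,R)$ of a normed space $E$, the
point corresponding to $0$, so that the following hold.
\begin{itemize}
\item[(1)] $\cl B(0,R/2)$ is closed in $X$.
\item[(2)] For some dense subspace $E_0\subseteq E$, the group $G$ contains all bilipschitz
shears which have direction in $E_0$ and support in $B(0,R/2)$. If $E$ is incomplete, it
contains the locally bilipschitz ones as well.
\end{itemize}
\end{defn}

A shear with direction in $E_0$ preserves each coset of $E_0$. So all members of the class
$K_{\mathrm{BNO}}$ of \cite{RY} are ample, and the next theorem contains
\cite[Theorem 2.8]{RY}.

\begin{theorem}\label{faithful}
If $(X,G)$ and $(Y,H)$ are ample, then every isomorphism $G\cong H$ is induced by a
homeomorphism $\tau:X\to Y$.
\end{theorem}

Identify $G$ with $H$, and write $S_X(g)$ and $S_Y(g)$ for the two supports of $g$. The
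pushes $T_{\{0\},\rho,w}$ with $w\in E_0$ give two facts in either space. First, the
supports of elements of infinite order form a base. Second, for each neighborhood $V$ of a
point $x$, the points $g(x)$ with $g$ supported in $V$ are dense in some neighborhood
of~$x$.

\begin{lemma}[Rubin]\label{rubin}
If $S_X(k)\subseteq S_X(f)$, then $S_Y(k)\subseteq\cl S_Y(f)$. The same holds with $X$ and
$Y$ exchanged.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{twelve}
S_Y(f)\cap S_Y(g)=\emptyset\quad\Longrightarrow\quad S_X(f)\cap S_X(g^{12})=\emptyset .
\end{equation}
Otherwise there is a nonempty open $V\subseteq X$ such that $fV\cap V=\emptyset$ and
$V,gV,\dots,g^4V$ are pairwise disjoint. Take $h\ne1$ with $S_X(h)\subseteq V$. It does not
commute with $f$, so there is a nonempty open $W\subseteq S_Y(f)$ with $hW\cap W=\emptyset$.
Take noncommuting $p,q$ supported in $W$, for example $q\ne1$ and $p\ne1$ with
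$qS_Y(p)\cap S_Y(p)=\emptyset$. Both commute with $g$, and also with $hq^{-1}h^{-1}$.
Hence, writing $[a,b]=aba^{-1}b^{-1}$, the element
\[
c=[p,[q,h]]=[p,q]
\]
is nontrivial and commutes with $g$. So $S_X(c)$ is nonempty and $g$-invariant, and it lies
in $V\cup pV\cup qV\cup pqV$. For $z\in S_X(c)$, two of the five terms $z,gz,\dots,g^4z$ lie
in the same one of these four sets. Since $p$ and $q$ commute with $g$, this contradicts
the choice of $V$.

Now suppose that $S_X(k)\subseteq S_X(f)$ but $S_Y(k)\not\subseteq\cl S_Y(f)$. Choose $g$ of
infinite order such that $S_Y(g)$ is disjoint from $S_Y(f)$ and from $kS_Y(g)$. Then $k$
does not commute with $g^{12}$. But by \eqref{twelve} their supports in $X$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faithful}]
A \emph{probe at $x\in X$} is a sequence $f_n\neq1$ in $G$ with $S_X(f_n)\to x$. Probes at
points of $Y$ are defined likewise. We use two facts about a probe $(f_n)$ at $x$.
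\begin{itemize}
\item[(P1)] An element which commutes with infinitely many $f_n$ preserves their supports,
and so fixes $x$.
\item[(P2)] If $f_n'\ne1$ and $S_Y(f_n')\subseteq S_Y(f_n)$, then $(f_n')$ is a probe at $x$,
by Lemma~\ref{rubin}.
\end{itemize}
Write $x\sim y$ if some sequence is a probe both at $x\in X$ and at $y\in Y$. This relation
is $G$-invariant.

\claim1 For every $x\in X$ there is $y\in Y$ with $x\sim y$.

The orbit of $x$ is dense in a nonempty open set $U$. Choose $f\neq1$ with
$\cl S_X(f)\subseteq U$. In a chart of $Y$, modelled on a normed space $E$, choose a
nontrivial push $g=\Id+\lambda v$ with $v\in E_0$ and support in $S_Y(f)\cap B(0,R/2)$. By
Lemma~\ref{rubin}, $S_X(g)\subseteq U$. Moving $x$ within its orbit, we may assume that
$g(x)\ne x$.

Take a probe $(f_n)$ at $x$ with $S_X(f_n)\subseteq S_X(g)$, and points $y_n\in S_Y(f_n)$. By
Lemma~\ref{rubin} they lie in $\cl B(0,R/2)$. If a subsequence converges to a point $y$, then
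$x\sim y$ by (P2).

Suppose that no subsequence converges. Since $(y_n)$ is bounded, its image under the
quotient map $\pi:E\to E/\R v$ has no convergent subsequence either. Passing to a
subsequence, we may assume that $A_0=\{\pi y_n\mid n\text{ even}\}$ and
$A_1=\{\pi y_n\mid n\text{ odd}\}$ are disjoint closed sets. If $E$ is complete, then
$(\pi y_n)$ is not totally bounded, and we may also assume that $d(A_0,A_1)>0$. Put
\[
\mu=\min\Bigl\{1,\Bigl(\frac{3\,d(\cdot,A_1)}{d(\cdot,A_0)+d(\cdot,A_1)}-1\Bigr)^+\Bigr\},
\qquad h(z)=z+\mu(\pi z)\lambda(z)v .
\]
The function $\mu$ equals $1$ near $A_0$ and $0$ near $A_1$. It is locally Lipschitz, and it
is Lipschitz if $E$ is complete. Since $\mu\circ\pi$ is constant on lines parallel to $v$,
the map $h$ is a shear. By Lemma~\ref{shear} and ampleness, $h\in G$.

Now $h$ is the identity near $y_n$ for odd $n$, and $g^{-1}h$ is the identity near $y_n$ for
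even $n$. By (P2) we may assume that the $f_n$ are supported in these neighborhoods. By
(P1), both $h$ and $g^{-1}h$ fix $x$. This contradicts $g(x)\ne x$.

\claim2 If $x\sim y$ and $x'\sim y$, then $x=x'$.

Suppose that $x\neq x'$. If $g$ is the identity near $x'$, then it commutes with almost all
terms of a common probe at $x'$ and $y$. So $g(y)=y$, and $g(x)\sim y$. Hence the points
related to $y$ are dense in a nonempty open set $U\subseteq X$. Choose $f_0\neq1$ with
$\cl S_X(f_0)\subseteq U$, and then $f\ne1$ with $\cl S_Y(f)\subseteq S_Y(f_0)-\{y\}$. By
Lemma~\ref{rubin}, $S_X(f)\subseteq U$, so $S_X(f)$ contains some $x''\sim y$. The lemma,
applied to the terms of a common probe at $x''$ and $y$, gives $y\in\cl S_Y(f)$. This is a
contradiction.

\smallskip
By the two claims and symmetry, $\sim$ is the graph of an equivariant bijection $\tau$. It
takes $S_X(g)$ to $S_Y(g)$ for every $g$, so it is a homeomorphism.
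\end{proof}

\noindent
\textbf{Standing notation.} Until the end of Section~\ref{final} we assume the hypotheses of
Theorem~\ref{main}, and put $G=H_\Gamma(M,X)$ and $H=H_\Delta(N,Y)$. These groups act
faithfully on $X$ and $Y$, and the resulting pairs are ample. Let $\tau:X\to Y$ be given by
Theorem~\ref{faithful}.

Taking partial sums of generators, fix a generating sequence $\gamma_1\le\gamma_2\le\cdots$
for $\Gamma$. Each $\alpha\in\Gamma$ is at most $\gamma_n$ on a fixed interval $[0,\eps]$ for
all large $n$. Hence:
\begin{itemize}
\item[$(*)$] If $A_n\to x$, and for every $n$ the map $f$ is not $\gamma_n$-continuous on
$A_n$, then $f$ is not $\Gamma$-continuous at $x$.
\end{itemize}

\section{The $\Gamma$-continuity of a conjugacy in one chart}\label{regular}

\begin{prop}\label{estimate}
Let $E,P,L$ be as in Definition~\ref{bordered}, and let $\sigma$ be a homeomorphism from
$P\cap B(0,R)$ onto a metric space $Z$. Suppose that $g^\sigma$ is locally
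$\Gamma$-continuous whenever $g\in H(E)$ is bilipschitz, is supported in $B(0,R/2)$, and
satisfies $g(z)-z\in L$ for all $z$.
\begin{itemize}
\item[(a)] $\sigma^{-1}$ is $\Gamma$-continuous at $\sigma(0)$.
\item[(b)] If $L=E$ and $Z$ is an open subset of a normed space, then $\sigma$ is
$\Gamma$-continuous at $0$.
\end{itemize}
\end{prop}

\begin{proof}
Put $D(a,b)=d(\sigma(a),\sigma(b))$. All pushes in this proof have direction in $L$.

\claim1 There are $\gamma\in\Gamma$ and a ball $B=B(x,6r)\subseteq B(0,R/4)$ with $x\in L$
such that, for every push $g$ supported in $B$,
\[
D(g(a),g(b))\le\gamma(D(a,b))\qquad(a,b\in P\cap B).
\]

Take pairwise disjoint balls $B_n\to0$ in $B(0,R/4)$ with centers in $L$. If the claim
fails, there are pushes $g_n$ supported in $B_n$ such that $g_n^\sigma$ is not
$\gamma_n$-continuous on $\sigma(P\cap B_n)$. Their product $g$ is bilipschitz by
Lemma~\ref{product}. By $(*)$, $g^\sigma$ is not $\Gamma$-continuous at $\sigma(0)$. This
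contradicts the hypothesis, and proves the claim.

\smallskip
It suffices to prove (a) and (b) with $x$ in place of $0$. Indeed, $g=T_{\{0\},R/2,x}$ takes
$0$ to $x$, and we have $\sigma^{-1}=g^{-1}\sigma^{-1}g^\sigma$ and
$\sigma=(g^{-1})^\sigma\sigma g$. Put $\beta=\gamma\circ(\Id+\gamma)\in\Gamma$.

\claim2 Let $p,q\in P\cap B(x,r)$ be distinct, and let $a,b\in(p+L)\cap B(x,r)$. Then
\[
\norm{a-b}\le\tfrac12\norm{p-q}\quad\Longrightarrow\quad D(a,b)\le\beta(D(p,q)).
\]

Put $u=b-a$. The push $T_{\{p\},\norm{p-q},u}$ is supported in $B$, fixes $q$, and takes $p$
to $p+u$. So
\[
D(p,p+u)\le D(p,q)+D(q,p+u)\le(\Id+\gamma)(D(p,q)).
\]
The push $T_{B(x,2r),4r,a-p}$ is supported in $B$ and takes $(p,p+u)$ to $(a,b)$. A second
use of Claim~1 proves Claim~2.

\smallskip
(a) Fix $w\in L$ with $\norm w=r/2$. By continuity there are $c>0$ and a neighborhood
$W\subseteq B(x,r/2)$ of $x$ in $P$ such that $D(p,p+w)\ge c$ for all $p\in W$. Let $p,q\in W$
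be distinct. Cut $[p,p+w]$ into $n=\lceil r/\norm{p-q}\rceil\le2r/\norm{p-q}$ equal parts.
Claim~2 applies to the endpoints of each part, so $c\le n\beta(D(p,q))$. Therefore
\[
\norm{p-q}\le\frac{2r}c\,\beta(D(p,q)).
\]

(b) Fix a segment $[\sigma(p_0),\sigma(p_1)]\subseteq\sigma(B(x,r))$ of length $\ell>0$, and
put $e=\norm{p_0-p_1}$. Let $a,b\in B(x,r)$ with $0<\norm{a-b}\le e/2$. Cut the segment into
$n=\lfloor e/(2\norm{a-b})\rfloor\ge e/(4\norm{a-b})$ equal parts. The endpoints of some part
have preimages $p,q$ with $\norm{p-q}\ge e/n\ge2\norm{a-b}$. By Claim~2,
\[
D(a,b)\le\beta(\ell/n)\le\beta\Bigl(\frac{4\ell}e\norm{a-b}\Bigr).\qedhere
\]
\end{proof}

\begin{cor}\label{equal}
$\Gamma=\Delta$.
\end{cor}

\begin{proof}
Take charts at some $x\in X$ and at $\tau(x)$, the second so small that $\tau^{-1}$ maps it
into the first. Let $F$ be the normed space of the second chart, and let $\sigma$ be
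$\tau^{-1}$ read in these charts. By Proposition~\ref{estimate}, $\sigma$ is
$\Gamma$-bicontinuous near $0$. So for $f\in H(F)$ supported in a small enough ball
$B(0,\eps)$,
\[
f\text{ is locally $\Delta$-bicontinuous}\iff f\in H\iff f^\sigma\in G,
\]
and the last condition holds iff $f$ is locally $\Gamma$-bicontinuous.

Choose a unit vector $v\in F$ and a functional $\xi$ of norm $1$ with $\xi(v)=1$. Given
$\alpha\in\MC$, consider the shear $f=\Id+\lambda v$, where
\[
\lambda(z)=\min\bigl\{\alpha(\xi(z)^+),\ \tfrac12(\eps-\norm z)^+\bigr\}.
\]
The function $\lambda$ is $(\alpha+\Id)$-continuous, and $\norm{f(tv)-f(0)}=t+\alpha(t)$ for
small $t>0$. By Lemma~\ref{shear}, for any modulus of continuity $\Sigma$, the map $f$ is
locally $\Sigma$-bicontinuous iff $\alpha\in\Sigma$. Hence $\alpha\in\Delta$ iff
$\alpha\in\Gamma$.
\end{proof}

\section{The limit of the conjugacy at a boundary point}\label{boundary}

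\begin{lemma}\label{proper}
If $a_n\in X$ and $a_n\to x\in M-X$, then $(\tau(a_n))$ has a subsequence which converges
in $N$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that the $a_n$ are distinct. Choose pairwise disjoint open sets
$U_n\subseteq X$ with $a_n\in U_n$, $U_n\to x$ and $\diam\tau(U_n)\to0$. Then the family
$(\tau(U_n))$ is locally finite in $N$.

There is $g_n\in G$ supported in $U_n$ which is not $\gamma_n$-continuous on $U_n$. Indeed,
let $f\in G$ be a push supported in $U_n$ which moves a point $p$. The orbit $f^m(p)$ is
monotone and bounded on a line, so $d(f^m(p),f^{m+1}(p))\to0$. Take $g_n=f^{-m}$ with $m$
large.

Near each point of $N$, the product of the $\varphi(g_n)$ and its inverse agree with finite
products. So this product belongs to $H$. Its preimage under $\varphi$ equals $g_n$ on $U_n$,
and by $(*)$ it is not $\Gamma$-continuous at $x$. This is a contradiction.
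\end{proof}

\begin{prop}\label{limit}
$\tau$ has a limit in $N$ at every $x\in M-X$.
\end{prop}

\begin{proof}
Work in a chart at $x=0$. Let $\pi:E\to E/L$ be the quotient map, and put
$\delta(z)=\norm{\pi z}=d(z,L)$. Fix $u\in P-L$. By Lemma~\ref{proper} there are positive
multiples $a_n\to0$ of $u$ such that $\tau(a_n)$ converges to some $y\in N$. Note that
$\norm{a_n}=C\delta(a_n)$ with $C$ independent of $n$.

Suppose that $y$ is not the limit of $\tau$ at $0$. Then some sequence $a_n'\to0$ in $X$ is
mapped by $\tau$ outside a neighborhood $V$ of $y$. Let $h\in H$ be a push in a chart at $y$
which is supported in $V$ and moves $y$. The points $y,h(y),h^2(y)$ are distinct. The
element $g=\varphi^{-1}(h)$ fixes every $a_n'$, so $g(0)=0$.

Near $0$, the maps $g^i$ with $|i|\le2$ are $\gamma$-continuous for one $\gamma\in\Gamma$,
and they preserve $L$. Hence $\norm{g^i(z)}\le\gamma(\norm z)$ and
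$\delta(g^i(z))\le\gamma(\delta(z))$ for $z\in P$ near $0$. With
$\beta=\gamma\circ(C\gamma)\in\Gamma$ we get, for large $n$,
\begin{equation}\label{nontangential}
\norm{g^i(a_n)}\le\gamma(C\delta(a_n))\le\beta\bigl(\delta(g^j(a_n))\bigr)
\qquad(i,j\in\{0,1,2\}).
\end{equation}

Among any three unit vectors $e_0,e_1,e_2$ there are two, $e$ and $e'$, with
$\norm{e+e'}\ge2/3$. This follows from $2e_0=(e_0+e_1)+(e_0+e_2)-(e_1+e_2)$. For $s\ge t\ge0$,
the norm of $se+te'$ is at least $s-t$ and at least $2s/3-(s-t)$, so it is at least $s/3$.
By symmetry,
\begin{equation}\label{three}
\norm{se+te'}\ge(s+t)/6\qquad(s,t\ge0).
\end{equation}
Apply this to the directions of $\pi a_n$, $\pi g(a_n)$ and $\pi g^2(a_n)$. After passing to
a subsequence, the same two exponents $i\ne j$ are selected for all $n$. Put
\[
b_n=g^i(a_n),\qquad c_n=g^j(a_n),\qquad \rho_n=\tfrac1{12}\min\{\delta(b_n),\delta(c_n)\}.
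\]
By \eqref{three}, $\delta\ge2\rho_n$ on $[b_n,c_n]$. So $K_n=B([b_n,c_n],\rho_n)$ has
positive distance from $L$ and lies in $P$. Also $K_n\to0$. Passing to a subsequence again,
we may assume that the $K_n$ are pairwise disjoint and lie in $B(0,R/2)$. By
\eqref{nontangential},
\[
\norm{b_n-c_n}\le2\beta(12\rho_n)\le24\beta(\rho_n).
\]
Apply Lemma~\ref{cone} in $K_n$ for each even $n$, with $\alpha=24\beta$, and let $k$ be the
product. By Lemma~\ref{product}, $k\in G$. We have $k(b_n)=c_n$ for even $n$ and $k(b_n)=b_n$
for odd $n$. But $\tau(b_n)\to h^i(y)$ and $\tau(c_n)\to h^j(y)\ne h^i(y)$. So $\varphi(k)$ is
not continuous at $h^i(y)$, a contradiction.
\end{proof}

\section{The final result}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{equal}, $\Gamma=\Delta$, so the hypotheses are symmetric. By
Proposition~\ref{limit}, $\tau$ and $\tau^{-1}$ extend to continuous maps $M\to N$ and
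$N\to M$. Since $X$ and $Y$ are dense, the extensions are mutually inverse, and the extended
$\tau$ induces $\varphi$.

Let $\psi$ be a chart at any $x\in M$. Proposition~\ref{estimate}(a) applies to
$\sigma=\tau\circ\psi$. So $\tau^{-1}=\psi\circ\sigma^{-1}$ is $\Gamma$-continuous at
$\tau(x)$. By symmetry, $\tau$ is locally $\Gamma$-continuous too.
\end{proof}

\section{Other groups of homeomorphisms}\label{other}

In this section $X$ and $Y$ are open subsets of normed spaces $E$ and $F$.

\subsection{Moduli which are not countably generated.}

Let $\kappa$ be the density character of $E$. The next statement is
\cite[Theorem 4.1(a)]{RY}. We do not know whether it holds for every $\Gamma$.

\begin{theorem}
Let $\Gamma$ and $\Delta$ be moduli of continuity. Suppose that $\Gamma$ has a generating set
of size at most $\kappa$, or that $\Gamma=\MC$. If
$\varphi:H_\Gamma(X,X)\cong H_\Delta(Y,Y)$, then $\Gamma=\Delta$ and $\varphi$ is induced by a
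locally $\Gamma$-bicontinuous homeomorphism.
\end{theorem}

\begin{proof}
Theorem~\ref{faithful} gives $\tau$, so $F$ too has density character $\kappa$. It suffices
to show that $\tau$ is locally $\Gamma$-bicontinuous, since the proof of
Corollary~\ref{equal} then applies. We adapt Proposition~\ref{estimate} with $L=E$.

\emph{Case 1: $\Gamma$ has at most $\kappa$ generators.} Every ball contains $\kappa$
pairwise disjoint balls. To see this, take disjoint subballs with radii $r_m$, a maximal
$(r_m/m)$-separated set in the $m$-th one, and small balls around the points of these sets.
Now, in the proof of Claim~1, place inside each $B_n$ one ball for each generator $\gamma$,
and choose in that ball a push for which $\gamma$ fails. The product of all these pushes
gives the same contradiction. The rest of the proposition does not use countability. Apply
it to $\tau^{-1}$ at every point.

\emph{Case 2: $\Gamma=\MC$.} Both groups consist of locally $\MC$-bicontinuous maps. So it
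suffices to prove Part (a) of the proposition and apply it to $\tau$ and $\tau^{-1}$. The
proof of Claim~1 gives a ball $B=B(x,6r)$ such that $g^\sigma$ is uniformly continuous on
$\sigma(B)$ for every push $g$ supported in $B$. Take $w,c,W$ as in the proof of (a). A
bounded uniformly continuous map is $\alpha$-continuous for some $\alpha\in\MC$. So if (a)
fails, there are $\eps>0$ and $p_n,q_n\in W$ with $\norm{p_n-q_n}\ge3\eps$ and
$D(p_n,q_n)\to0$.

After passing to a subsequence, $\norm{p_m-q_n}\ge\eps$ for all $m,n$ (Efremovi\v c's lemma).
Otherwise Ramsey's theorem gives, up to exchanging $p$ and $q$, indices $i<j<k$ for which
$\norm{p_j-q_k}$, $\norm{q_k-p_i}$ and $\norm{p_i-q_j}$ are less than $\eps$. This contradicts
$\norm{p_j-q_j}\ge3\eps$.

Put $u=w/l$, where the integer $l$ is so large that $\norm u\le\eps/2$, and let
$A=\{p_n\mid n\in\mathbb N\}$. The push $T_{A,\eps,u}$ fixes every $q_n$, so
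$D(p_n,p_n+u)\to0$. The pushes $T_{B(x,r),r,ju}$ then give $D(p_n+ju,p_n+(j+1)u)\to0$ for
$0\le j<l$. Hence $D(p_n,p_n+w)\to0$, contrary to the choice of $c$.
\end{proof}

\subsection{Uniformly continuous homeomorphisms and homeomorphisms of the closure.}

The last two theorems are Theorems 1 and 2 of the abstract of \cite{RY}. Here the saving
lies in Theorem~\ref{faithful}. The deductions from it condense those of
\cite[Chapters 5 and 6]{RY}. We use two elementary facts.
\begin{itemize}
\item[(F1)] Let $(I_n)$ be a sequence of compact connected subsets of $X$ which is locally
finite in $X$. A subsequence has pairwise disjoint connected neighborhoods
$U_n=B(I_n,\eps_n)\subseteq X$ with $\eps_n\to0$. Indeed, each $I_n$ has a closed
neighborhood which meets only finitely many of the others.
\item[(F2)] Let $U$ be open and connected. The pushes whose supports have closure in $U$
generate a group which is transitive on $U$, because its orbits are open.
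\end{itemize}
Let $\UC(X)$ be the group of $g\in H(X)$ such that $g$ and $g^{-1}$ are uniformly continuous.

\begin{theorem}
Let $E$ and $F$ be Banach spaces. Suppose that for each $\eps>0$ there is $\delta>0$ such
that points of $X$ at distance less than $\delta$ are joined in $X$ by an arc of diameter
less than $\eps$, and likewise for $Y$. Then every isomorphism $\UC(X)\cong\UC(Y)$ is induced
by a homeomorphism $\tau$ such that $\tau$ and $\tau^{-1}$ are uniformly continuous.
\end{theorem}

\begin{proof}
Theorem~\ref{faithful} gives $\tau$. Suppose that $\norm{a_n-b_n}\to0$ and
$\norm{\tau(a_n)-\tau(b_n)}\ge\eps>0$. Join $a_n$ to $b_n$ by arcs $I_n$ with $\diam I_n\to0$.
As $\tau$ is continuous, $(I_n)$ is locally finite in $X$. Take $U_n$ as in (F1), and
$c_n\in I_n-\{a_n\}$ with $\norm{\tau(a_n)-\tau(c_n)}\to0$. By (F2) there is a bilipschitz
$g_n$ supported in $U_n-\{a_n\}$ with $g_n(c_n)=b_n$. The product $g$ and its inverse are
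uniform limits of finite products, so $g\in\UC(X)$. But $g^\tau$ takes
$(\tau(a_n),\tau(c_n))$ to $(\tau(a_n),\tau(b_n))$, so $g^\tau\notin\UC(Y)$. Hence $\tau$ is
uniformly continuous, and by symmetry so is $\tau^{-1}$.
\end{proof}

\begin{theorem}
Let $E$ and $F$ be Banach spaces. Suppose that $X$, and likewise $Y$, has the following
properties.
\begin{itemize}
\item[(1)] For some $\ell$, any two points are joined in $X$ by an arc of length at most
$\ell$.
\item[(2)] For each boundary point $x$ and $\eps>0$, any two points of $X$ close enough to
$x$ are joined in $X$ by an arc of diameter less than $\eps$.
\end{itemize}
Then every isomorphism $\varphi:H(\cl X)\cong H(\cl Y)$ is induced by a homeomorphism from
$\cl X$ onto $\cl Y$.
\end{theorem}

\begin{proof}
Let $X^*$ be the union of the images of $X$ under $H(\cl X)$, and define $Y^*$ likewise. The
actions on $X^*$ and $Y^*$ are faithful and ample, so Theorem~\ref{faithful} gives
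$\tau:X^*\to Y^*$. As in Section~\ref{final}, it suffices to show that $\tau|_X$ has a limit
at every boundary point $x$ of $X$.

\claim1 There are $a_n\in X$ and $y\in\cl Y$ with $a_n\to x$ and $\tau(a_n)\to y$.

Since $X$ is dense in $X^*$, it is enough to find such $a_n$ in $X^*$. Take $y_n\in Y$ with
$\tau^{-1}(y_n)\to x$, and $\ell$-Lipschitz paths $p_n:[0,1]\to Y$ from $y_n$ to a fixed
point. By Ramsey's theorem and a diagonal argument, we may assume that
\[
\theta(t)=\lim_{m,n\to\infty,\ m\ne n}\norm{p_m(t)-p_n(t)}
\]
exists for rational $t$. By the Lipschitz bound it exists for all $t$ and is continuous.
Since $\theta(1)=0$, there is a least zero $s$ of $\theta$. Let $y=\lim p_n(s)$. If $s=0$, we
are done.

Otherwise let $t<s$. The sets $p_n([0,t])$ form a locally finite family in $\cl Y$, because
$\theta$ has no zero in $[0,t]$. By (F1) and (F2), some $h\in H(\cl Y)$ fixes infinitely many
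$y_n$ and takes $y_n$ to $p_n(t)$ for infinitely many other $n$. Then $\varphi^{-1}(h)$ fixes
$x$, so $\tau^{-1}(p_n(t))\to x$ along the latter indices. Also
$\limsup\norm{p_n(t)-y}\le\ell(s-t)$. Letting $t\to s$ proves the claim.

\claim2 If $b_n\in X$ and $b_n\to x$, then a subsequence of $(\tau(b_n))$ converges to $y$.

By (2), $a_n$ and $b_n$ are joined in $X$ by arcs $I_n\to x$. By (F1) and (F2), some
$g\in H(\cl X)$ fixes infinitely many $a_n$ and takes $a_n$ to $b_n$ for infinitely many
other $n$. Then $\varphi(g)$ fixes $y$, and $\tau(b_n)\to y$ along the latter indices.

\smallskip
Claim~2 applies to every sequence in $X$ converging to $x$, so $\tau|_X$ has limit $y$
at~$x$.
\end{proof}

\end{document}
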